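\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Counting the Blow-ups of the Toda Lattice\\ with Indefinite Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an index theorem for the Toda lattice with a metric of signature $(p,q)$. For every tridiagonal initial matrix, whatever its spectrum, the number of blow-ups in a time interval is given by the index of one explicit quadratic form. Nonreal eigenvalues produce blow-ups at the exact rate $\frac2\pi\sum_{{\rm Im}\lambda>0}{\rm Im}\,\lambda$, while an unreduced matrix with real spectrum has exactly $pq$ of them, counted with multiplicity. For full matrices we settle the case left undetermined by Kodama and Ye. If the diagonal metric changes sign once, we give a necessary and sufficient condition for blow-up. If it changes sign more often, we show that no semialgebraic condition exists. Finally, we prove the conjecture of Casian and Kodama on the number of real roots of the nilpotent $\tau$-functions, for all split simple Lie algebras.
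\end{abstract}

\section{Introduction}

Let $S=\diag(s_1,\dots,s_N)$ have $p$ positive and $q=N-p$ negative entries. The first flow of the Toda hierarchy with indefinite metric, introduced by Kodama and Ye \cite{KY1}, is the Lax equation
\begin{equation}\label{lax}
\frac{d}{dt}L(t)=[\Pi_aL(t),L(t)],\qquad \Pi_aX:=X_{>0}-X_{<0}.
\end{equation}
Here $L(t)$ is a real matrix such that $L(t)S^{-1}$ is symmetric, and $X_{>0}$, $X_{<0}$ are the parts of $X$ above and below the diagonal. Conjugation by $|S|^{1/2}$ allows us to assume $s_k=\pm1$. We write $L=L(0)$, and $\lambda_1,\dots,\lambda_N$ for its eigenvalues, repeated according to algebraic multiplicity. The solution is governed by the functions
\begin{equation}\label{D}
D_k(t)=\Delta_k(e^{2tL}),
\end{equation}
where $\Delta_k$ is the leading principal minor of order $k$. It blows up when one of them reaches zero.

If $L$ is tridiagonal, then
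\begin{equation}\label{entries}
\sum_{i\le k}L_{ii}(t)=\tfrac12(\log D_k)',\qquad L_{k,k+1}(t)L_{k+1,k}(t)=\tfrac14(\log D_k)'' .
\end{equation}
These formulas continue the solution through its poles, so that the blow-ups can be counted. Several $D_k$ may vanish together. We split the set $\{k:D_k(t)=0\}$ into maximal runs of consecutive integers, of lengths $r_1,r_2,\dots$, and define the multiplicity and the number of blow-ups by
\begin{equation}\label{mult}
m(t)=\sum_i\Big\lfloor\frac{(r_i+1)^2}{4}\Big\rfloor,\qquad \cN(s,T)=\sum_{s<t<T}m(t).
\end{equation}
Thus $m(t)=1$ when a single $D_k$ vanishes. A tridiagonal $L$ is called \emph{unreduced} if all $L_{k+1,k}\ne0$.

\medskip

Kodama and Ye \cite{KY1} normalize the eigenmatrix $\Phi$ of $L$ by $\Phi^TS\Phi=S$, with the eigenvalues in decreasing order. For generic data they prove that $L(t)\to\diag(\lambda_1,\dots,\lambda_N)$ if $S>0$ (the sorting property), and that $L(t)$ blows up if an eigenvalue or $\Phi$ is not real. They leave undetermined the case where $S$ is indefinite and these scattering data are real.

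Later work has concentrated on tridiagonal and Hessenberg matrices; see the survey \cite{KS}. Gekhtman and Shapiro \cite{GS} characterized the absence of blow-ups by means of total positivity. In \cite[Proposition 3.3]{KY2} the total number $\cN(-\infty,\infty)=pq$ was found for unreduced $L$, assuming that the eigenvalues are real and distinct and that no two $D_k$ vanish together. Casian and Kodama \cite{CK2} extended this total count to split semisimple Lie algebras through a function $\eta$ on the Weyl group. They conjectured \cite{CK2,CK3} that its value $\eta(w_*)$ at the longest element is also the number of real roots of the product of the $\tau$-functions of the nilpotent Toda lattice.

\medskip

These results do not tell how many blow-ups a given initial matrix produces in a given time. Our main result, Theorem \ref{main}, answers this for every tridiagonal $L$:
\begin{equation}\label{formula}
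\cN(0,T)=pq-\ind\big(R+\Omega\coth T\Omega\big)+\sum_{{\rm Im}\lambda_j>0}\Big\lfloor\frac{2T\,{\rm Im}\,\lambda_j}{\pi}\Big\rfloor
\end{equation}
for all $T>0$ outside a discrete set. The operators act on $\mathfrak{so}(p,q)$ by $RA=[L,\Pi_aA]$ and $\Omega^2A=[L,[L,A]]$, and $\ind M$ is the number of negative squares of the form $-\tr\big((MA)A\big)$.

Counting the crossings of a monotone family of Lagrangian subspaces is the classical method of Sturm and Morse theory \cite{A,Du}. The description of the Toda flow by the geodesic $e^{2tL}$ goes back to \cite{OP}; see \cite{FT} for the indefinite setting. What is new here is that the blow-ups of all the $D_k$ together are the crossings of a single such family, and that this family is monotone although the metric is indefinite.

\medskip

The paper is arranged as follows. In Section 2 we write $D_1\cdots D_{N-1}$ as one determinant, whose corank is $m(t)$. In Section 3 we prove (\ref{formula}).

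In Section 4 we derive the behaviors of the solutions. For tridiagonal matrices we find the rate of blow-ups (Corollary \ref{rate}), their number on $t>0$, and the total count of \cite{KY2} without its two genericity assumptions (Theorem \ref{real}). For full matrices we settle the undetermined case of \cite{KY1} (Theorem \ref{full}). Section 5 contains examples.

In Section 6 we prove the conjecture of Casian and Kodama (Theorem \ref{CK}).

\section{Preliminary}

Let $\fg=\mathfrak{gl}_N(\mathbb R)$, with the invariant form $(X,\tilde X)=\tr X\tilde X$ and the anti-involution $X^\dagger=SX^TS$. There is an orthogonal decomposition
\[
\fg=\fk\oplus\fp,\qquad \fk=\{X^\dagger=-X\}\cong\mathfrak{so}(p,q),\qquad \fp=\{X^\dagger=X\}.
\]
Our matrices $L$ are the elements of $\fp$, and $\ad L$ exchanges $\fk$ and $\fp$. We denote by $X_\fk$, $X_\fp$ the components of $X$, by $\fb$ the upper triangular matrices, and by $\fn$ the strictly upper triangular ones. The map $X\mapsto X_\fk$ is an isomorphism $\fn\to\fk$, with inverse $A\mapsto2A_{>0}$. We use it to define determinants of maps $\fn\to\fk$.

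On $\fk$ we put $\langle A,\tilde A\rangle=-(A,\tilde A)$, so that
\[
\langle A,A\rangle=2\sum_{i<j}s_is_jA_{ij}^2 .
\]
For an operator $M$ on $\fk$ which is self-adjoint for this form, $\ind M$ is the number of negative squares of $\langle MA,A\rangle$. The identity operator has index $\nu:=pq$.

We recall why (\ref{D}) controls the solution for every $L\in\fp$. As long as all $D_k$ stay positive, $e^{2tL}=U^\dagger U$ with $U$ upper triangular with positive diagonal. Then $O=e^{tL}U^{-1}$ satisfies $O^\dagger O=I$, and
\[
L(t):=O^{-1}LO=O^{-1}O'+U'U^{-1}.
\]
Comparing lower triangular parts gives $O^{-1}O'=-\Pi_aL(t)$, hence (\ref{lax}). Comparing diagonals gives the first formula in (\ref{entries}). So $L(t)$ becomes unbounded at the first zero of any $D_k$.

\begin{Lemma}\label{det}
For $M\in\fp$, the map $\fn\to\fk$, $X\mapsto(e^{\ad M}X)_\fk$, has determinant
$e^{-(N-1)\tr M}\prod_{k=1}^{N-1}\Delta_k(e^{2M})$.
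\end{Lemma}

\begin{proof}
Both sides are analytic in $M$, so we may take $M$ small. Since $\fg=\fk\oplus\fb$, we can write $e^M=OU$ with $O\in\exp\fk$ and $U\in\exp\fb$. The map $\Ad O$ commutes with the projection onto $\fk$ and has determinant $1$ on $\fk$. The required determinant is therefore that of $\Ad U$ on $\fn$, namely
\[
\prod_{i<j}U_{ii}/U_{jj}=(\det U)^{-(N-1)}\prod_{k=1}^{N-1}(U_{11}\cdots U_{kk})^2 .
\]
Now use $e^{2M}=U^\dagger U$ and $\det U=e^{\tr M}$.
\end{proof}

Define $Y(t):\fn\to\fk$ by
\begin{equation}\label{Y}
Y(t)X=(e^{t\ad L}X)_\fk .
\end{equation}
By Lemma \ref{det}, $Y(t)$ is singular exactly at the blow-up times. More precisely, we have:

\begin{Lemma}\label{kernel}
If $L$ is tridiagonal, then $\dim\ker Y(t)=m(t)$.
\end{Lemma}

\begin{proof}
Equip $\mathbb R^N$ with the nondegenerate symmetric form $G=Se^{2tL}$, for which $L$ is self-adjoint. The equation $Y(t)X=0$ reads $e^{2tL}X=X^\dagger e^{2tL}$. It says that $X\in\fn$ is self-adjoint for $G$.

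Let $V_k$ be the span of the first $k$ coordinate vectors. It is nondegenerate if and only if $D_k(t)\neq0$, where $D_0=1$. Let $k<k+d$ be successive indices in $\{0,\dots,N\}$ with this property, and put
\[
W_j=V_{k+j}\cap V_k^\perp\quad(0\le j\le d),\qquad W=W_d .
\]
Then $\mathbb R^N$ is the orthogonal sum of the spaces $W$. A self-adjoint $X\in\fn$ is the same as a choice, for each $W$, of a self-adjoint operator on $W$ with $XW_j\subset W_{j-1}$.

For $k<i<k+d$ we have $L_{i+1,i}\ne0$, since otherwise $V_i$ is $L$-invariant and $D_i(t)\neq0$. Hence, if $\hat L$ is the orthogonal compression of $L$ to $W$ and $u$ spans $W_1$, then $u,\hat Lu,\dots,\hat L^{j-1}u$ is a basis of $W_j$. The Gram matrix of this basis of $W$ is a Hankel matrix $(c_{i+j-2})_{1\le i,j\le d}$, whose leading minors of orders $1,\dots,d-1$ vanish. If $c_0=\dots=c_{j-2}=0$, the minor of order $j$ is $\pm c_{j-1}^j$. By induction $c_0=\dots=c_{d-2}=0$, and so $W_j^\perp\cap W=W_{d-j}$.

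The condition $XW_j\subset W_{j-1}$ thus says that the symmetric form $G(Xx,y)$ vanishes on $W_j\times W_{d+1-j}$. Its free entries are those with $i\le j\le d$ and $i+j\ge d+2$. There are $\lfloor d^2/4\rfloor$ of them, and $d-1$ is the length of the corresponding run in (\ref{mult}).
\end{proof}

Finally, let $\Omega^2$ be the restriction of $(\ad L)^2$ to $\fk$. It is self-adjoint. We set
\[
C(t)=\cosh t\Omega,\qquad \Sigma(t)=\frac{\sinh t\Omega}{\Omega},\qquad \Gamma(t)=\Omega\coth t\Omega:=C(t)\Sigma(t)^{-1}.
\]
The first two are power series in $\Omega^2$, so no square root has to be chosen.

If $L$ has distinct eigenvalues, with eigenvectors $\phi_i$, then the matrices $A^{ij}=(\phi_i\phi_j^T-\phi_j\phi_i^T)S$, $i<j$, form an orthogonal basis of $\fk\otimes\mathbb C$, and
\begin{equation}\label{eig}
\Omega^2A^{ij}=(\lambda_i-\lambda_j)^2A^{ij},\qquad
\langle A^{ij},A^{ij}\rangle=2(\phi_i^TS\phi_i)(\phi_j^TS\phi_j).
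\end{equation}
By continuity, $\Omega^2$ has the eigenvalues $(\lambda_i-\lambda_j)^2$ for every $L\in\fp$. So for $T>0$ the operator $\Sigma(T)$ is invertible if and only if
\begin{equation}\label{nonres}
T(\lambda_i-\lambda_j)\notin\pi\sqrt{-1}\,(\mathbb Z\setminus\{0\})\quad\mbox{for all }i,j.
\end{equation}

\section{The index formula}

With Section 6 in view, we let $Y(t)$ in (\ref{Y}) act on any subspace $\fu\subset\fg$ with $\dim\fu=\dim\fk$, such that $\det Y(t)\not\equiv0$ and
\begin{equation}\label{hyp}
([L,X],\tilde X)=0,\qquad([L,X],[L,X])\ge0\qquad\mbox{for all }X,\tilde X\in\fu .
\end{equation}
We call such a pair $(L,\fu)$ \emph{admissible}, and define $\cN$ using $m(t)=\dim\ker Y(t)$. A time is \emph{regular} if $m(t)=0$. The other times are isolated.

If $L$ is tridiagonal, then $(L,\fn)$ is admissible. Indeed $[L,\fn]\subset\fb$, the space $\fb$ is orthogonal to $\fn$, and the trace form is nonnegative on $\fb$. By Lemma \ref{kernel}, the two definitions of $\cN$ then agree.

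\begin{Lemma}\label{mono}
For an admissible pair and regular $t$, the operator $P(t)=Y'(t)Y(t)^{-1}$ on $\fk$ is self-adjoint, and $\langle P'(t)A,A\rangle\ge0$ for all $A\in\fk$.
\end{Lemma}

\begin{proof}
For $X\in\fu$ put $X(t)=e^{t\ad L}X$ and $y=X(t)_\fk$. Then $y'=[L,X(t)_\fp]=Py$ and $y''=\Omega^2y$, so that $P'=\Omega^2-P^2$. Since $e^{t\ad L}$ is an isometry commuting with $\ad L$, the relations (\ref{hyp}) also hold for $X(t)$ and $\tilde X(t)$. The first gives
\[
0=([L,X(t)_\fp],\tilde y)+([L,y],\tilde X(t)_\fp)=(y',\tilde y)-(y,\tilde y').
\]
Thus $P$ is self-adjoint. The components of $[L,X(t)]$ in $\fp$ and $\fk$ are $[L,y]$ and $y'$. The second relation therefore gives
\[
\langle P'y,y\rangle=([L,y],[L,y])+(y',y')=([L,X(t)],[L,X(t)])\ge0 .\qedhere
\]
\end{proof}

Fix a regular time $s$. When $\Sigma(t-s)$ is invertible, put
\[
Q(s,t)=P(s)+\Gamma(t-s).
\]
Below, $C$, $\Sigma$ and $\Gamma$ are evaluated at $t-s$. Solving $Y''=\Omega^2Y$ and using $C^2-\Omega^2\Sigma^2=I$, we find
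\begin{equation}\label{YQ}
Y(t)=\Sigma\,Q\,Y(s),\qquad Y'(t)=(CQ-\Sigma^{-1})Y(s).
\end{equation}
In particular $\dim\ker Q(s,t)=m(t)$, and for regular $t$
\begin{equation}\label{key}
(\Sigma Q\Sigma)^{-1}=\Gamma-P(t).
\end{equation}

\begin{Proposition}\label{jump}
Let $(L,\fu)$ be admissible and $s$ regular. Then $\ind Q(s,t)=\nu$ for small $t-s>0$. On any interval where $\Sigma(t-s)$ is invertible, $\ind Q(s,t)$ is locally constant at regular times, and decreases by exactly $m(t_0)$ as $t$ passes a nonregular time $t_0$.
\end{Proposition}

\begin{proof}
The first claim holds because $(t-s)Q(s,t)\to I$. At regular times $Q$ is invertible, so its index is locally constant.

Choose a basis of $\fk$ in which $\langle\cdot,\cdot\rangle$ has the matrix $E=\diag(\pm1)$. The symmetric matrix $H(t)=E\Sigma Q\Sigma$ is congruent to $EQ$, so it has $\ind Q$ negative eigenvalues. Exactly $m(t_0)$ of its eigenvalues tend to zero as $t\to t_0$. By (\ref{key}),
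\[
EH(t)^{-1}E=E\Gamma-EP(t).
\]
Here $E\Gamma$ is bounded near $t_0$, and by Lemma \ref{mono} the symmetric matrix $EP(t)$ is nondecreasing on each side of $t_0$. Hence the eigenvalues of $H^{-1}$ are bounded above as $t\uparrow t_0$, and bounded below as $t\downarrow t_0$. So all the small eigenvalues of $H$ are negative before $t_0$ and positive after it.
\end{proof}

\begin{Corollary}\label{stable}
Let $(L,\fu)$ be admissible, and let $s<t$ be regular.

{\rm(a)} If $\Sigma(r)$ is invertible for $0<r\le t-s$, then $\cN(s,t)=\nu-\ind Q(s,t)$. In particular, $\cN(-\infty,\infty)\le\nu$ if $\ad L$ has real spectrum.

{\rm(b)} The number $\cN(s,t)$ is the same for all admissible pairs sufficiently close to $(L,\fu)$.
\end{Corollary}

\begin{proof}
Part (a) is immediate. For (b), divide $[s,t]$ at regular times into pieces so short that (a) applies on each piece to all nearby pairs. On each piece, $Q$ is invertible and depends continuously on the pair.
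\end{proof}

Nothing in this section so far has used more than an invariant nondegenerate form on $\fg$ and an anti-involution preserving it.

We now return to $\fu=\fn$. For $A\in\fk$, the element $2A_{>0}$ has the components $A$ and $\Pi_aA$. Hence $P(0)$ is the operator $RA=[L,\Pi_aA]$.

\begin{Theorem}\label{main}
Let $L\in\fp$ be any tridiagonal matrix. Then (\ref{formula}) holds for every $T>0$ which is not a blow-up time and satisfies (\ref{nonres}).
\end{Theorem}

\begin{proof}
Write $\beta_j=2\,{\rm Im}\,\lambda_j$. We must show, for $s=0$, that
\begin{equation}\label{goal}
\ind Q(s,T)=pq-\cN(s,T)+\sum_{\beta_j>0}\lfloor\beta_j(T-s)/\pi\rfloor .
\end{equation}
By Corollary \ref{stable}(b) and (\ref{nonres}), no term changes under a small change of $s$ or of the tridiagonal matrix $L\in\fp$.

We may thus assume that the sums $\lambda_i+\lambda_j$, $i\le j$, are distinct. Indeed, this is the nonvanishing of a polynomial in $L$, and it holds for suitable diagonal matrices. Then the eigenvalues are distinct, and two of them have equal real parts only if they are conjugate. So for $t>s$ the operator $\Sigma(t-s)$ is singular only at the times $s+n\pi/\beta_j$, with $n\ge1$ and $\beta_j>0$. After a small change of $s$, all such times in $(s,T)$ are regular.

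Let $t_0$ be one of these times, and suppose that it arises from exactly $r$ conjugate pairs. If $\phi_j=\bar\phi_i$, then $\sqrt{-1}A^{ij}$ is real, and by (\ref{eig}) its square norm is $-2|\phi_i^TS\phi_i|^2<0$. The $r$ pairs therefore span a negative definite subspace $\fk_1\subset\fk$ of dimension $r$. On the line belonging to a pair, $\Gamma$ equals $\beta_j\cot\beta_j(t-s)$. Consequently
\[
Q(s,t)=\frac{\Pi_1}{t-t_0}+Q_0(t),
\]
where $\Pi_1$ is the orthogonal projection onto $\fk_1$ and $Q_0$ is analytic at $t_0$.

Since $Y(t_0)$ is invertible, (\ref{YQ}) shows that $\det Q$ has a pole of order exactly $r$. Hence the form of $Q_0(t_0)$ is nondegenerate on $\fk_1^\perp$. Taking the Schur complement, we see that near $t_0$ the index of $Q$ is a constant plus the index of $(t-t_0)^{-1}\langle\cdot,\cdot\rangle$ on $\fk_1$. So it increases by $r$ at $t_0$.

These increases add up to the sum in (\ref{goal}). Proposition \ref{jump} accounts for the initial value $pq$ and for all other changes.
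\end{proof}

\section{Behaviors of the solutions}

Since $0\le\ind\le N(N-1)/2$, Theorem \ref{main} has the following consequence.

\begin{Corollary}\label{rate}
For every tridiagonal $L\in\fp$ and all $T>0$,
\[
\cN(0,T)=\frac{2T}{\pi}\sum_{{\rm Im}\lambda_j>0}{\rm Im}\,\lambda_j+O(1),
\]
where the error is bounded in terms of $N$ alone. In particular, there are infinitely many blow-ups if and only if $L$ has a nonreal eigenvalue.
\end{Corollary}

We turn to real spectra. A tridiagonal matrix splits into unreduced blocks which evolve independently, so we take $L$ unreduced. Then
\begin{equation}\label{inv}
\begin{array}{c}\mbox{an $L$-invariant subspace of dimension $k$ projects}\\ \mbox{isomorphically onto the first $k$ coordinates.}\end{array}
\end{equation}
Indeed, if $x\ne0$ and $x_1=\dots=x_k=0$, then $x,Lx,\dots,L^kx$ have their first nonzero entries in different places, and so are independent.

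The next lemma prevents blow-ups from escaping to infinity when eigenvalues merge.

\begin{Lemma}\label{escape}
Let $L$ be unreduced with real spectrum. There is $T_0$ such that no tridiagonal matrix in $\fp$ which has real spectrum and is sufficiently close to $L$ has a blow-up time with $|t|\ge T_0$.
\end{Lemma}

\begin{proof}
Since $L$ may be replaced by $-L$, it suffices to treat $t>0$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues. Let $v_1$ be the first coordinate vector, and $v_{j+1}=(L-\mu_j)v_j$. Then $v_1,\dots,v_k$ span $V_k$, and $v_{N+1}=0$.

For a $k$-subset $I$ of $\{1,\dots,N\}$ put $v_I=\bigwedge_{i\in I}v_i$ and $\mu_I=\sum_{i\in I}\mu_i$. Let $c_I$ be the minor of $(v_i)_{i\in I}$ in the first $k$ rows. Write $I\to J$ if $J$ arises from $I$ by increasing one element by $1$; then $\mu_I\le\mu_J$. Put $I_0=\{1,\dots,k\}$ and $I_*=\{N-k+1,\dots,N\}$. Expanding $e^{tL}v_{I_0}=\sum y_I(t)v_I$, we have
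\[
c_{I_0}D_k(t/2)=\sum_Ic_Iy_I(t),\qquad y_J'=\mu_Jy_J+\sum_{I\to J}y_I .
\]
All paths $I_0\to I_1\to\dots\to I_r=I$ have the same length $r$. By successive integration, $y_I(t)$ is the sum over these paths of $t^r\int\exp(t\sum_ax_a\mu_{I_a})\,dx$, the integral being over the simplex $x_a\ge0$, $\sum x_a=1$. So for $t>0$ the function $t^{-r}e^{-\mu_It}y_I(t)$ is positive and nonincreasing. For $I\to J$ it follows that
\[
y_J(t)\ge\int_0^te^{\mu_I(t-u)}y_I(u)\,du\ge\frac{t}{r+1}\,y_I(t)\ge\frac{t}{N^2}\,y_I(t).
\]
Hence $y_I\le(N^2/t)\,y_{I_*}$ for all $I\ne I_*$ and $t\ge N^2$. The vectors $v_i$, $i\in I_*$, span an invariant subspace, so $c_{I_*}\ne0$ by (\ref{inv}). As the $c_I$ are continuous in $L$, the term $I_*$ dominates for large $t$, uniformly near $L$.
\end{proof}

\begin{Theorem}\label{real}
Let $L\in\fp$ be an unreduced tridiagonal matrix with real spectrum.

{\rm(a)} The total number of blow-ups is $\cN(-\infty,\infty)=pq$.

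{\rm(b)} Suppose $\lambda_1>\dots>\lambda_N$, and define $\Omega A^{ij}=|\lambda_i-\lambda_j|A^{ij}$. Then $R+\Omega$ is invertible, and
\[
\cN(0,\infty)=pq-\ind(R+\Omega).
\]
The solution exists for all $t\ge0$ if and only if $\ind(R+\Omega)=pq$, and it then has the sorting property.
\end{Theorem}

\begin{proof}
We begin with (b). By the Cauchy--Binet formula, the coefficient of the leading exponential $e^{2(\lambda_1+\dots+\lambda_k)t}$ in $D_k$ is a nonzero multiple of $\Delta_k(\Phi)^2$. It is nonzero by (\ref{inv}). With (\ref{entries}), this gives the sorting property.

By Lemma \ref{det}, $\det Y(t)$ is then asymptotic to a nonzero multiple of $\exp\big(t\sum_{i<j}(\lambda_i-\lambda_j)\big)$ as $t\to\infty$. So is $\det\Sigma(t-s)$, by (\ref{eig}). Thus (\ref{YQ}) shows that $\lim_{t\to\infty}Q(s,t)=P(s)+\Omega$ is invertible for every regular $s$. Corollary \ref{stable}(a) gives
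\begin{equation}\label{future}
\cN(s,\infty)=pq-\ind(P(s)+\Omega),
\end{equation}
and (b) is the case $s=0$.

Next we prove (a) for distinct eigenvalues. By (b) applied to $-L$, the operator $R-\Omega=\lim_{t\to-\infty}Q(0,t)$ is invertible. Since $\Sigma(t)^{-1}\to0$, (\ref{key}) gives $P(t)\to-\Omega$ as $t\to-\infty$. Choose $s$ earlier than all of the finitely many blow-up times. By Lemma \ref{mono}, the form of $P(s)+\Omega$ is nonnegative. So (\ref{future}) equals $pq$.

For repeated eigenvalues, let $\chi_k(z)=\Delta_k(z-L)$. By the three-term recurrence, the Euclidean algorithm for $(\chi_N,\chi_{N-1})$ returns the numbers $L_{kk}$ and $L_{k,k+1}L_{k+1,k}\ne0$. Keep $\chi_{N-1}$, and perturb $\chi_N$ so that its roots become real and distinct. These numbers change continuously, so the products keep their signs. Hence $L$ is a limit of unreduced matrices in $\fp$ with distinct real eigenvalues. Lemma \ref{escape} and Corollary \ref{stable}(b), applied on $(-T_0,T_0)$, complete the proof.
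\end{proof}

For a matrix which is not tridiagonal, the first condition in (\ref{hyp}) fails for $\fu=\fn$. Whether an algebraic criterion survives then depends on the order of the signs in $S$. Since $S$ and $-S$ give the same equation, the following two cases cover all indefinite metrics.

\begin{Theorem}\label{full}
{\rm(a)} Let $S=\diag(I_p,-I_q)$, and let $L\in\fp$ be a full matrix with distinct eigenvalues. If one of them is not real, the solution blows up at some $t>0$. If all are real, number them so that the eigenmatrix $\Phi$ with $\Phi^TS\Phi=S$ is real. Write its first $p$ rows as $(\Phi_+\ \Phi_-)$, with $\Phi_+$ square. Then $\Phi_+$ is invertible, and the solution exists for all $t\ge0$ if and only if $K=\Phi_+^{-1}\Phi_-$ satisfies
\begin{equation}\label{crit}
K_{ij}=0\quad\mbox{whenever}\quad\lambda_i<\lambda_{p+j}.
\end{equation}

{\rm(b)} Suppose that $s_1,\dots,s_N$ changes sign at least twice. Then the set of $L\in\fp$ whose solution exists for all $t\ge0$ is not semialgebraic. This remains true among the matrices with real eigenvalues $\lambda_1>\dots>\lambda_N$, real $\Phi$, and all $\Delta_k(\Phi)\neq0$.
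\end{Theorem}

\begin{proof}
(a) The symmetric matrix $Se^{2tL}=(e^{tL})^TSe^{tL}$ has signature $(p,q)$. Let $G_+(t)$ be its leading $p\times p$ block, so that $G_+(0)=I$. If there is no blow-up, $G_+(t)$ stays positive definite. Conversely, if $G_+(t)$ is positive definite, its Schur complement is negative definite, and no $D_k(t)$ vanishes. So the solution exists for all $t\ge0$ if and only if $G_+(t)>0$ for all $t\geq0$.

Let the spectrum be real, and split the diagonal matrix $\Lambda$ of eigenvalues into blocks $\Lambda_\pm$ of sizes $p$ and $q$. From $\Phi S\Phi^T=S$ we get $\Phi_+\Phi_+^T-\Phi_-\Phi_-^T=I$. Hence $\Phi_+$ is invertible, and $\|K\|<1$ in the operator norm. Moreover
\[
G_+(t)=\Phi_+e^{t\Lambda_+}\big(I-K(t)K(t)^T\big)e^{t\Lambda_+}\Phi_+^T,\qquad K(z)=e^{-z\Lambda_+}Ke^{z\Lambda_-}.
\]
If (\ref{crit}) fails, $K(t)$ is unbounded and positivity is lost. If it holds, the entire function $K(z)$ is bounded on ${\rm Re}\,z\ge0$, and has norm $\|K\|$ on the imaginary axis. The Phragm\'en--Lindel\"of principle gives $\|K(t)\|\le\|K\|<1$ for $t\ge0$.

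Now allow any distinct eigenvalues, and suppose that there is no blow-up for $t\geq0$. Then the form $x^TSx$ is positive on $e^{tL}V_p$ for $t\ge0$. Write $L=L_h+L_e$, where the real matrices $L_h,L_e\in\fp$ act on $\phi_j$ by ${\rm Re}\,\lambda_j$ and $\sqrt{-1}\,{\rm Im}\,\lambda_j$. The eigenspaces $E_a$ of $L_h$ are mutually orthogonal. Let $p_a$ be the number of positive squares on $E_a$.

Using a basis of $V_p$ in echelon form with respect to the $E_a$, we see that $e^{tL_h}V_p$ converges to a subspace $\bigoplus_aF_a$ with $F_a\subset E_a$. For each real $u$ there are $t_n\to\infty$ with $e^{t_nL_e}\to e^{uL_e}$, because this group has compact closure. So the form is nonnegative on $e^{uL_e}F_a$ for all $u$. In particular $\dim F_a\le p_a$, and equality holds since both sides sum to $p$.

Let $0\ne x\in F_a$ have the eigenvector components $x_\lambda$. The trigonometric sum
\[
x^TSe^{2uL_e}x=\sum_{{\rm Re}\lambda=a}(x_\lambda^TSx_\lambda)\,e^{2\sqrt{-1}\,u\,{\rm Im}\lambda}
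\]
is nonnegative. It is not identically zero, because the frequencies are distinct and an eigenvector of a simple eigenvalue is not isotropic. So its mean is positive: $a$ is an eigenvalue of $L$, and $x_a^TSx_a>0$. Thus $F_a$ projects injectively into $\ker(L-a)$, with positive definite image. But a conjugate pair with real part $a$ would add to $E_a$ an orthogonal plane of signature $(1,1)$, and force $\dim F_a<p_a$. Hence all eigenvalues are real.

(b) First take $S=\diag(1,-1,1)$. Let $L=\Phi\,\diag(\omega,0,-1)\,\Phi^{-1}$, where $\omega=\sqrt2$ and
\[
\Phi=\begin{pmatrix}cx&\sigma&cy\\ \sigma x&c&\sigma y\\-y&0&x\end{pmatrix},\qquad c^2-\sigma^2=x^2+y^2=1,\qquad c,\sigma,x,y>0 .
\]
Then $\Phi^TS\Phi=S$, and the leading minors of $\Phi$ are nonzero. The matrix $L$ depends semialgebraically on $\xi=x^2$ and $\kappa=\sigma^2/c^2$, which range over $(0,1)$. Using $D_2=\det(e^{2tL})\,(e^{-2tL})_{33}$, we find
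\[
D_2=\xi e^{2\omega t}+(1-\xi)e^{-2t},\qquad D_1=c^2(D_2-\kappa).
\]
For $\xi<1/(1+\omega)$, the minimum of $D_2$ is attained at a positive time. So there is no blow-up for $t\geq0$ exactly when
\[
\kappa<(1+\omega)\,\omega^{-\omega/(1+\omega)}\,\xi^{1/(1+\omega)}(1-\xi)^{\omega/(1+\omega)} .
\]
If this region were semialgebraic, so would be the function on the right. But a positive semialgebraic function is asymptotic to a multiple of a rational power of $\xi$ as $\xi\downarrow0$, and $1/(1+\omega)$ is irrational.

For general $S$, place this matrix at three indices with alternating signs, and complete it by diagonal entries which keep the eigenvalues in decreasing order. Each new $D_k$ is an exponential times $1$, $D_1$ or $D_2$, so the same argument applies.
\end{proof}

{\bf Remark 1.} If the scattering data are real in the sense of \cite{KY1}, then $\Phi$ is real for the decreasing order of the eigenvalues, and (\ref{crit}) is vacuous. So for $S=\diag(I_p,-I_q)$ the sufficient condition for blow-up in \cite[Theorem 3]{KY1} is also necessary. For every other indefinite $S$, up to an overall sign, no finite system of polynomial inequalities in the entries and the scattering data decides the undetermined case.

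\section{Examples}

{\it Example 1.} Let $S=\diag(1,-1)$ and $L=\left(\begin{smallmatrix}0&-1\\1&-c\end{smallmatrix}\right)$, as in \cite{KY1}. Then $\fk$ is a negative line, $R=c$ and $\Omega^2=c^2-4$. For $|c|>2$, the index of $R+\Omega=c+\sqrt{c^2-4}$ is $1$ if $c>2$, and $0$ if $c<-2$. Theorem \ref{real} gives no blow-up for $t>0$ in the first case and one in the second, in agreement with the explicit solution in \cite{KY1}.

\medskip

{\it Example 2.} Let $S=\diag(1,-1,1)$ and
\[
L=\begin{pmatrix}a&-b&0\\b&0&b\\0&-b&-a\end{pmatrix},
\]
with eigenvalues $0$ and $\pm\sqrt{a^2-2b^2}$. On the negative line $A_{12}=-A_{23}$, $A_{13}=0$ we have $R=a$ and $\Omega^2=a^2-2b^2$. On the orthogonal plane, with coordinates $u=A_{12}=A_{23}$ and $w=A_{13}$, we have $\frac12\langle A,A\rangle=w^2-2u^2$ and
\[
R=\begin{pmatrix}a&b\\-2b&2a\end{pmatrix},\qquad
\Omega^2=\begin{pmatrix}a^2-8b^2&3ab\\-6ab&4a^2-2b^2\end{pmatrix}.
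\]

Take $b=2$ and $a=\pm3$. Both matrices have the spectrum $\{1,0,-1\}$ and real scattering data, and $\Omega=(\Omega^2+2)/3$. On the plane, $\frac12\langle(R+\Omega)A,A\rangle$ equals
\[
8u^2-32uw+16w^2\quad(a=3),\qquad 20u^2+16uw+4w^2\quad(a=-3).
\]
Including the line, the indices are $2$ and $0$. So the solution is sorted without blow-up for $a=3$, while $\cN(0,\infty)=2$ for $a=-3$. Indeed, in the latter case $D_1=D_2=(e^t-2e^{-t})^2$. There is one blow-up of multiplicity $2$, although neither function changes sign.

Now take $a=0$ and $b^2=\frac12$, so that the eigenvalues are $0$ and $\pm\sqrt{-1}$. On the plane, $\frac12\langle(R+\Gamma(T))A,A\rangle$ has determinant $-2\cot^2T$, hence index $1$. The line contributes $1$ when $\cot T>0$. Formula (\ref{formula}) gives $\cN(0,T)=0,2,2,4,\dots$ on successive intervals of length $\pi/2$. This agrees with $D_1=D_2=\cos^2t$.

\section{$\tau$-functions for the nilpotent hierarchy}

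In this section $\fg$ is a real split simple Lie algebra of rank $l$, with Killing form $(\cdot,\cdot)$, Chevalley generators $e_i,h_i,f_i$ and Cartan matrix $(C_{ij})$. We write $\fg=\fn_-\oplus\mathfrak h\oplus\fn$ and $\fb=\mathfrak h\oplus\fn$. Let $v_j$ be a highest weight vector of the $j$th fundamental representation, and let $\Delta_j(g)$ be the coefficient of $v_j$ in $gv_j$. The principal $\mathfrak{sl}_2$-triple is
\[
e=\sum e_i,\qquad h=\sum n_ih_i,\qquad f=\sum n_if_i,
\]
where the $n_i$ are positive integers. The element $w_*=\exp(-e)\exp(f)\exp(-e)$ represents the longest element of the Weyl group.

By \cite{Ko}, the gradients $Z_k=\nabla I_k(e)$ of the basic invariant polynomials form a basis of the centralizer of $e$. We normalize $Z_1=e$. We have $[h,Z_k]=2m_kZ_k$, where the $m_k$ are the exponents. The $\tau$-functions of the nilpotent Toda hierarchy \cite{CK1} and their product are the polynomials
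\[
\tau_j(t_1,\dots,t_l)=\Delta_j\Big(\exp\Big(\sum_kt_kZ_k\Big)w_*\Big),\qquad F=\tau_1\cdots\tau_l .
\]
For $\mathfrak{sl}_N$, $\tau_j$ is up to sign the Schur polynomial of the $j\times(N-j)$ rectangle. Conjugation by $\exp(\mathbb Rh)$ shows that $\tau_j$ is homogeneous of degree $n_j$ when $t_k$ has the weight $m_k$.

Let $\eta$ be the number of positive roots of odd height:
\[
\begin{array}{c|cccccccc}
&A_l&B_l,C_l&D_l&G_2&F_4&E_6&E_7&E_8\\ \hline
\eta&\lfloor(l+1)^2/4\rfloor&l(l+1)/2&\lfloor l^2/2\rfloor&4&14&20&35&64
\end{array}
\]
This is the number $\eta(w_*)$ of \cite{CK2,CK3}. Indeed, a reduced word for $w_*$ meets each positive root once, and their definition counts the roots on which the sign character $(-,\dots,-)$ is negative. Their conjecture is therefore contained in the following theorem.

\begin{Theorem}\label{CK}
For all real $t_2,\dots,t_l$, the polynomial $F$ has at most $\eta$ distinct real roots $t_1$. Its discriminant with respect to $t_1$ is not identically zero, and wherever the discriminant is nonzero, $F$ has exactly $\eta$ real roots.
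\end{Theorem}

\begin{proof}
\emph{Step 1: $F$ as a determinant.} Define an anti-involution of $\fg$ by
\[
h_i^\dagger=h_i,\qquad e_i^\dagger=-n_if_i,\qquad f_i^\dagger=-e_i/n_i,
\]
and define $\fk$, $\fp$ and $\langle\cdot,\cdot\rangle$ as in Section 2. If $e_\alpha$ are the positive root vectors, the elements $e_\alpha-e_\alpha^\dagger$ form an orthogonal basis of $\fk$, with square norms $2(e_\alpha,e_\alpha^\dagger)$. For the anti-involution $e_i\leftrightarrow f_i$ these numbers would be positive. For ours, they acquire the factor $\prod(-n_i)^{c_i}$, where $\alpha=\sum c_i\alpha_i$. Hence $\nu=\eta$.

The sum of the positive roots is twice the sum of the fundamental weights. So the proof of Lemma \ref{det} shows that, for $M\in\fp$, the map $X\mapsto(e^{\ad M}X)_\fk$ on $\fn$ has determinant $\prod_j\Delta_j(\exp2M)$.

Put
\[
L=\Ad(\exp(-f))\,e=e+h-f,\qquad W=\sum_{k\ge2}t_k\nabla I_k(L).
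\]
Then $L\in\fp$ is nilpotent, and $W$ commutes with $L$. The polynomial $I_k(X^\dagger)$ is invariant and agrees with $I_k$ on $\mathfrak h$, so it equals $I_k$. Taking gradients, we get $W\in\fp$. With $t_1=2t+1$, the definition of $w_*$ gives
\begin{equation}\label{gauss}
\exp\Big(\sum_kt_kZ_k\Big)w_*=\exp(f)\exp(2tL+W)\exp(-e).
\end{equation}
Thus $\tau_j=\Delta_j(\exp(2tL+W))$. In particular $\tau_j(1,0,\dots,0)=1$, so by homogeneity $\tau_j$ is monic of degree $n_j$ in $t_1$.

Let $\fu_W=e^{\ad W/2}\fn$. For the pair $(L,\fu_W)$, we have just shown that $\det Y(t)=F$, once $\fu_W$ is identified with $\fn$. Since $[L,\fn]\subset\fb$, the relations (\ref{hyp}) hold for $\fn$ as before. They pass to $\fu_W$, because $e^{\ad W/2}$ is an isometry commuting with $\ad L$. So the pair is admissible, and Corollary \ref{stable}(a) gives
\begin{equation}\label{upper}
\cN(-\infty,\infty)\le\eta .
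\end{equation}
This proves the first assertion.

\emph{Step 2: equality for small $W$.} Let $W=0$. Then $F$ is a power of $t_1$, and $t=-\frac12$ is the only nonregular time. By (\ref{gauss}), $\exp(-L)=\exp(-f)\,w_*\exp(e)$, so that $e^{-\ad L}\fn=\fn_-$. The space $\fv=e^{-\ad L/2}\fn$ therefore satisfies
\[
\fv^\dagger=e^{\ad L/2}\fn_-=\fv .
\]
Hence the image of $Y(-\frac12)$ lies in $\fv$, on which the Killing form vanishes. An isotropic subspace of $\fk$ meets a negative definite subspace trivially, so it has codimension at least $\nu=\eta$. Thus $m(-\frac12)\ge\eta$. By Corollary \ref{stable}(b), applied on $(-1,0)$, equality holds in (\ref{upper}) for all small $W$.

\emph{Step 3: $F$ has no repeated factor.} We use two known facts; both are recalled in \cite{CK1}. The first is the bilinear equation
\[
\tau_j\,\partial_{t_1}^2\tau_j-(\partial_{t_1}\tau_j)^2=a_j\prod_{i\ne j}\tau_i^{-C_{ji}},
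\]
with constants $a_j\ne0$. The second is \cite[Theorem 3.3]{FH}. For complex $t_k$, the element $\exp(\sum t_kZ_k)w_*$ lies in the Bruhat cell $N_-w_JB$, where $J=\{j:\tau_j=0\}$ and $w_J$ is the longest element of the subgroup generated by the simple reflections in $J$. Here $N_-$ and $B$ are the complex groups of $\fn_-$ and $\fb$.

If all $\tau_j$ vanish, then $\exp(\sum t_kZ_k)$ lies in $N_-w_*Bw_*^{-1}$, the opposite Borel subgroup. Since $Z_k\in\fn$, this forces all $t_k=0$. So the origin is the only common zero of the $\tau_j$ in $\mathbb C^l$.

Suppose that two of the $\tau_j$ had a common irreducible factor. It is weighted homogeneous, so it vanishes at the origin. Together with the other $l-2$ functions, it would define a set of common zeros of positive dimension, which is impossible. A repeated irreducible factor of a single $\tau_j$ divides the left side of the bilinear equation, hence another $\tau_i$, and is excluded as well. So $F$ has no repeated factor. Being monic in $t_1$, it has a nonzero discriminant.

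\emph{Step 4: conclusion.} Let the discriminant be nonzero at the real point $(t_2,\dots,t_l)$. The scaling $t_k\mapsto r^{m_k}t_k$, $r>0$, only multiplies the roots by $r$, so we may assume that $W$ is small. At each real root, $\det Y$ has a simple zero, and hence $m=1$. By Step 2 there are exactly $\eta$ real roots.
\end{proof}

{\bf Remark 2.} Casian and Kodama \cite{CK2} also identify $\eta$ with the multiplicity of the Painlev\'e divisor at the common zero of all the $\tau_j$, for the classical types and $G_2$. Our proof does not use that identification, and we do not establish it for the types $E$ and $F$.

\end{document}
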